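\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hub}{\mathsf{H}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Some non-conjugacy results for free actions on full shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a fixed-point-free involution of the two-sided full shift on two letters which is not conjugate, in the automorphism group of the shift, to the exchange of the two letters. This answers a question of Fiebig in the negative. We also show that if $G\leq S_n$ is semiregular and $NK_1(\Z G)\neq0$, then $G$ has infinitely many pairwise non-conjugate free actions on the full $n$-shift. Both constructions perturb the transducer with which Bleak, Donoven and Jonu\v{s}as proved that $V_n(G)\cong V_n$. The other tools are polynomial matrices with some negative coefficients, and the sign--gyration theorem of Kim, Roush and Wagoner.
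\end{abstract}

\maketitle

\section{Introduction}

This paper is about free actions of finite groups on full shifts. Let $X_n$ be the space of bi-infinite sequences over an alphabet of $n$ letters, let $(\sigma x)_i=x_{i+1}$ be the shift, and let $\Aut(X_n)$ be the group of homeomorphisms commuting with $\sigma$. An action of a finite group by such automorphisms is \emph{free} if all point stabilisers are trivial. Two actions are \emph{conjugate} if an element of $\Aut(X_n)$ intertwines them.

If $G\leq S_n$ is semiregular, then applying $g\in G$ to every letter gives a free action, which we call \emph{standard}. We write the alphabet as $G\times\{1,\ldots,n/|G|\}$, with $G$ multiplying the first coordinate on the left. For a sequence with letters $x_i=(a_i,j_i)$, put
\[
(\Delta x)_i=(a_{i-1}^{-1}a_i,\;j_i).
\]
This is the rule of the transducer of Bleak, Donoven and Jonu\v{s}as \cite{BDJ}. It turns a permutation applied to all letters into a permutation of one letter, and they used it to conjugate the Thompson-like group $V_n(G)$ onto $V_n$. On bi-infinite sequences, $x$ is determined by $\Delta x$ and any one $a_i$. Thus $\Delta$ exhibits the standard action as the deck group of a covering of $X_n$ by itself. For $n=2$ we use the alphabet $\{0,1\}$. Then $(\Delta x)_i=x_{i-1}+x_i \bmod 2$, and the standard action is generated by the \emph{flip} $f$.

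Is every fixed-point-free involution in $\Aut(X_2)$ conjugate to $f$? This is the basic case of a question of Fiebig \cite{Fi} on conjugacy of finite order automorphisms (see also \cite{Ep}), and to our knowledge it has remained open. We show that the answer is no.

Earlier results on full shifts point the other way. On the one-sided $n$-shift, a free action of the cyclic group of order $n$ is conjugate to a standard one. This is due to Boyle, Franks and Kitchens \cite{BFK} for prime $n$, and to Bleak and Olukoya \cite{BO} in general. On the two-sided shift the closest result is that of Epperlein \cite{Ep}: any two free actions of a finite group on a full shift are conjugate by an automorphism of $\sigma^m$, for every large $m$. Involutions have also been studied up to flow equivalence \cite{BC}. In the opposite direction, Boyle and Schmieding \cite{BSc} used $NK_1(\Z G)$ to distinguish $G$-extensions of shifts of finite type with the same periodic data. That invariant vanishes when $|G|$ is squarefree \cite{Ha}, so it says nothing about involutions. For the other groups, one must still show that the extensions are full shifts.

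\subsection{Some further notation}
Functions are composed from right to left. A power series, or a matrix of power series, is \emph{nonnegative} if all its coefficients are. We write $[\,\cdot\,]_{<d}$ and $[\,\cdot\,]_{\geq d}$ for its parts of degree less than $d$ and at least $d$. For $i\neq j$, the elementary matrix $E_{ij}(q)$ is the identity with $q$ added in position $(i,j)$. An invertible matrix on a subset of the indices is extended by the identity.

A nonnegative square matrix $A$ over $t\Z[t]$ describes a directed graph, with an edge of \emph{length} $k$ from $i$ to $j$ for each term $t^k$ of $A_{ij}$, counted with multiplicity. Subdivide each edge of length $k$ into $k$ unit edges, and let $\Sigma_A$ be the resulting edge shift. The word \emph{vertex} will always mean an index of $A$. So a point of $\Sigma_A$ is a bi-infinite path, travelled at unit speed, which visits its vertices at specified integer times.

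An edge is \emph{short} if its length is at most $4$, and \emph{long} otherwise. A point is \emph{short} if it is periodic with period at most $4$. Short points use only short edges. When two nonnegative matrices are congruent modulo $t^5$, we take their graphs to have the same short edges, and hence the same short points.

\subsection{Statement of Results}

\begin{thm}\label{main}
There is a fixed-point-free involution $\tau\in\Aut(X_2)$ which is not conjugate in $\Aut(X_2)$ to the flip. It can be chosen so that the quotient $X_2/\langle\tau\rangle$ is topologically conjugate to $X_2$.
\end{thm}

For the second result, recall that $NK_1(\Z G)$ is the kernel of the map $K_1(\Z G[t])\to K_1(\Z G)$ given by $t\mapsto0$.

\begin{thm}\label{many}
Let $G\leq S_n$ be semiregular with $NK_1(\Z G)\neq0$. Then there are infinitely many conjugacy classes of free actions of $G$ on $X_n$.
\end{thm}

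Several ingredients are borrowed. Playing the sign--gyration relations against a shortage of periodic points is the strategy of Kim and Roush's counterexample to Williams' conjecture \cite{KR}. The moves on polynomial matrices in Section \ref{sec:matrices} come from \cite{KRW2,BW}. Using exponential growth to absorb negative coefficients is familiar from realisation theorems such as \cite{KOR}. The invariant in Theorem \ref{many} is that of \cite{BSc}, and the last step of its proof is Farrell's argument \cite{Fa}.

\section{Periodic Points}

In this section we give a condition which prevents an involution from being conjugate to $f$.

\subsection{The sign--gyration theorem}
The \emph{unstable set} of a point $x$ consists of the points which agree with $x$ at all sufficiently negative coordinates. Each unstable set of $X_2$ carries a measure $\mu$, giving mass $2^{-m}$ to the set of sequences with prescribed letters at all positions $i<m$. The map $\Delta$ takes each unstable set bijectively onto an unstable set and preserves $\mu$.

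An automorphism of $X_2$ multiplies $\mu$ by a constant $2^k$ with $k\in\Z$. This is Krieger's dimension representation, the dimension group being $\Z[1/2]$ (see \cite[Section 6]{BLR}). The automorphism is \emph{inert} if $k=0$. For $\sigma$ we have $k=1$.

Let $\phi\in\Aut(X_2)$, and choose points $x_1,\ldots,x_l$, one from each $\sigma$-orbit of size $m$. Write $\phi x_i=\sigma^{k_i}x_{\pi(i)}$. Following \cite{BK}, the \emph{gyration number} is $g_m(\phi)=\sum k_i\in\Z/m$, and $s_m(\phi)\in\Z/2$ is the parity of the permutation $\pi$. Neither depends on the choices. We need two cases of the theorem of \cite{KRW} that inert automorphisms satisfy the sign--gyration compatibility condition.\medskip

\noindent{\bf Theorem (Kim, Roush and Wagoner). }{\it If $\phi\in\Aut(X_2)$ is inert, then $g_2(\phi)=s_1(\phi)$ in $\Z/2$, and $g_4(\phi)=2(s_1(\phi)+s_2(\phi))$ in $\Z/4$.}

\subsection{An obstruction to conjugacy}
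We apply the first relation to the base of a double covering, and the second to its total space.

\begin{lem}\label{obstruction}
Let $\tau\in\Aut(X_2)$ be a fixed-point-free involution. Let $\Delta':X_2\to X_2$ be a continuous surjection, commuting with $\sigma$, whose fibres are the orbits of $\tau$. Suppose that
\begin{enumerate}
\item $\tau$ agrees with $f$ on short points;
\item $\Delta'(0^\infty)=1^\infty$, and $\Delta'x=\Delta x$ for $x=(0011)^\infty$;
\item some compact set $Z$ in an unstable set has $0<\mu(Z)<\infty$ and $\frac12<\mu(\Delta'Z)/\mu(Z)<2$.
\end{enumerate}
Then $\tau$ is not conjugate to $f$.
\end{lem}

\begin{proof}
Suppose $\phi\tau=f\phi$ with $\phi\in\Aut(X_2)$. After composing with a power of $\sigma$, we may assume that $\phi$ is inert. Since $\phi$ takes the fibres of $\Delta'$ to those of $\Delta$, there is $\bar\phi\in\Aut(X_2)$ with $\bar\phi\Delta'=\Delta\phi$. We have $\mu(\bar\phi\Delta'Z)=\mu(\Delta\phi Z)=\mu(Z)$, so $\bar\phi$ is inert by (3).

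Both fixed points of $\sigma$ are sent to $0^\infty$ by $\Delta$. Hence $\bar\phi(1^\infty)=\Delta\phi(0^\infty)=0^\infty$, and $s_1(\bar\phi)=1$. So $g_2(\bar\phi)=1$, which means that $\bar\phi$ exchanges the two points of least period $2$. One of these is $\Delta x$.

There are three orbits of size $4$, represented by $x$, $x'=(0001)^\infty$ and $fx'$. By (1), $\phi$ commutes with $f$ on them. Only the orbit of $x$ is preserved by $f$, so $\phi x=\sigma^jx$ for some $j$. Then
\[
\sigma^j\Delta x=\Delta\phi x=\bar\phi\Delta'x=\bar\phi\Delta x=\sigma\Delta x,
\]
so $j$ is odd. Write $\phi x'=\sigma^kf^ex'$. Then $\phi fx'=\sigma^kf^{e+1}x'$, and so $g_4(\phi)=j+2k$ is odd. This contradicts the inertness of $\phi$.
\end{proof}

\section{Transducers as matrices}\label{sec:matrices}

We now write $\Delta$ in a form which can be perturbed. For a matrix $A$ over $\Z G[t]$, let $\bar A$ be obtained by replacing each $g\in G$ by $1$. Let $\hat A$ be obtained by replacing $g$ by the permutation matrix of $a\mapsto ag$ on $G$.

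If $A$ is nonnegative and has no constant terms, we regard a term $gt^k$ as an edge of length $k$ with \emph{label} $g$. Such an edge from $i$ to $j$ lifts to edges from $(i,a)$ to $(j,ag)$ in the graph of $\hat A$. Left multiplication gives a free action of $G$ on $\Sigma_{\hat A}$, the \emph{deck action}. Its orbits are the fibres of the projection $\pi_A:\Sigma_{\hat A}\to\Sigma_{\bar A}$.

Give the letter $(g,j)$ the label $g$, and give a word the product of the labels of its letters. We say that $A$ \emph{spells} $X_n$ if each edge carries a word of the same length and label, and each sequence in $X_n$ is read along exactly one point of $\Sigma_{\bar A}$. Here the letter in position $m$ is read between times $m$ and $m+1$.

\begin{lem}\label{spell}
If $A$ spells $X_n$, then $\Sigma_{\bar A}$ and $\Sigma_{\hat A}$ can both be identified with $X_n$ so that $\pi_A=\Delta$ and the deck action is the standard action.
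\end{lem}

\begin{proof}
Reading gives a continuous bijection $\Sigma_{\bar A}\to X_n$ commuting with the shift. Suppose a point of $\Sigma_{\hat A}$ reads $y$ and visits $(i,a)$ at time $m$. Send it to the unique $x$ with $\Delta x=y$ and $a_{m-1}=a$. By the definition of the lifts, $x$ does not depend on the visit chosen. This map is a continuous equivariant bijection commuting with the shift.
\end{proof}

{\flushleft\it An example spelling $X_2$.}
Let $G=\{1,g\}$, so that the letters $0$ and $1$ have labels $1$ and $g$. Take eight vertices $\alpha,\omega,u,p,v,u',p',v'$. The edges which read zeros are shown in Figure \ref{fig}. The edges which read ones are obtained from these by exchanging $\alpha$ with $\omega$, replacing $u,p,v$ by $u',p',v'$, and replacing $t$ by $gt$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,auto,vx/.style={circle,draw,minimum size=7mm}]
\node[vx] (a) at (0,0) {$\alpha$};
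\node[vx] (w) at (8,0) {$\omega$};
\node[vx] (u) at (1.5,2) {$u$};
\node[vx] (p) at (4,2.8) {$p$};
\node[vx] (v) at (6.5,2) {$v$};
\draw (a) to node[swap] {$t+t^2+\cdots+t^{17}$} (w);
\draw (a) to node {$t^5$} (u);
\draw (u) to node {$t^5$} (p);
\draw (p) to node {$t^5$} (v);
\draw (v) to node {$t^5$} (w);
\draw (u) to node[pos=.7] {$t^{13}$} (w);
\draw (a) to node[pos=.3] {$t^{14}$} (v);
\draw (p) to[loop above] node {$t$} (p);
\end{tikzpicture}
\caption{The path $\alpha\to u\to p\to v\to\omega$ has four edges of length $5$. The edges $u\to\omega$ and $\alpha\to v$ have lengths $13$ and $14$, the loop at $p$ has length $1$, and there is an edge $\alpha\to\omega$ of each length from $1$ to $17$.}\label{fig}
\end{figure}

A maximal run of zeros is read along a single edge if its length is at most $17$, through $u$ alone if it is $18$, and through $v$ alone if it is $19$. Longer runs, including infinite ones, pass through $p$. The same holds for runs of ones, so this graph spells $X_2$.\medskip

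We return to matrices over $t\Z[t]$. A \emph{weight} for a nonnegative matrix $A$ is a real vector $r\geq0$ with $A(\frac12)r=r$. A \emph{ray} at the vertex $i$ and time $m$ is the set of all continuations of a given left-infinite path which arrives at $i$ at time $m$. Giving such a ray mass $2^{-m}r_i$ defines a measure $\mu_r$ on each unstable set, since $A(\frac12)r=r$ is exactly the required consistency condition.

Let $e$ be a long edge from $i$ to $j\neq i$, of length $k$. The \emph{row move} along $e$ deletes $e$ and adds an edge $ee'$ for each edge $e'$ leaving $j$. The \emph{column move} along $e$ deletes $e$ and adds an edge $e'e$ for each edge $e'$ entering $i$. The new matrix $A'$ is given by
\[
I-A'=E_{ij}(t^k)(I-A)\qquad\text{or}\qquad I-A'=(I-A)E_{ij}(t^k),
\]
respectively. Two nonnegative matrices are \emph{joined} if they are connected by a finite sequence of moves and inverse moves.

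\begin{lem}\label{moves}
A move gives a conjugacy $\Sigma_A\to\Sigma_{A'}$ which is the identity on short points. It gives a bijection $r\mapsto r'$ of weights such that $\mu_r$ is carried to $\mu_{r'}$. For a row move $r'=r$, and for a column move $r'=E_{ij}(2^{-k})^{-1}r$.
\end{lem}

\begin{proof}
The conjugacy brackets each occurrence of $e$ with the next edge, or with the previous one. The brackets do not overlap because $i\neq j$, and short points do not use $e$. Removing brackets takes a ray for $A'$ onto a ray for $A$ at the same vertex and time, with one exception. For a column move, a ray at $i$ loses the continuations which begin with $e$, and so $r'_i=r_i-2^{-k}r_j$.
\end{proof}

\section{Negative Coefficients}

Our perturbations will create negative coefficients. In this section we show how to remove them, and how to perform moves in their presence.

\subsection{Models}
Divide the vertices into a set $\hub$, the \emph{hub}, and the remaining \emph{outer} vertices. We consider matrices over $t\Z[t]$ with the corresponding block form
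\[
A=\begin{pmatrix}H&b\\c&D\end{pmatrix},\qquad H\geq0,\qquad b\equiv0,\quad c\equiv0\pmod{t^5}.
\]
Put $Q=(I-H)^{-1}=\sum_k H^k$ and $F(A)=D+cQb$. Call $A$ \emph{admissible} if $F(A)\geq0$ and only finitely many coefficients of $cQ$ and $Qb$ are negative. Call $A'$ \emph{hub-equivalent} to $A$ if
\begin{equation}\label{hubeq}
I-A'=\begin{pmatrix}I&0\\x&I\end{pmatrix}(I-A)\begin{pmatrix}I&y\\0&I\end{pmatrix}
\end{equation}
for some matrices $x,y$ over $t^5\Z[t]$. Multiplying out gives
\begin{equation}\label{blocks}
H'=H,\qquad c'Q=cQ-x,\qquad Qb'=Qb-y,\qquad D'=D+xb+c'y,\qquad F(A')=F(A).
\end{equation}
A \emph{model} of $A$ is a nonnegative matrix which is hub-equivalent to $A$. Write $A^{(d)}$ for the matrix given by \eqref{hubeq} with $x=[cQ]_{<d}$ and $y=[Qb]_{<d}$.

\begin{lem}\label{models}
The matrix $A$ has a model if and only if it is admissible, and then $A^{(d)}$ is a model for all large $d$. Any two models are joined by a sequence which does not change weights at outer vertices.
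\end{lem}

\begin{proof}
By \eqref{blocks}, a matrix with a model is admissible. The blocks of $A^{(d)}$ are
\[
c^{(d)}=[cQ]_{\geq d}(I-H),\qquad b^{(d)}=(I-H)[Qb]_{\geq d},\qquad D^{(d)}=F(A)-c^{(d)}Qb^{(d)}.
\]
Hence two hub-equivalent matrices have the same $A^{(d)}$ for all large $d$.

Let $A$ be admissible. After a hub-equivalence we may assume $cQ\geq0$ and $Qb\geq0$, so that the truncations $x,y$ are nonnegative. Take $d$ larger than the degrees of all entries of $A$. The matrix $c^{(d)}=c-x+xH$ is divisible by $t^d$, so it equals $[xH]_{\geq d}\geq0$. Likewise $b^{(d)}\geq0$. In degrees below $2d$, the matrix $D^{(d)}$ agrees with $F(A)\geq0$. In the other degrees it agrees with $c^{(d)}y\geq0$, by \eqref{blocks}. So $A^{(d)}$ is a model.

Finally, let $B$ be a model. Perform row moves along edges of length less than $d$ from outer vertices to the hub, until none is left. This process stops, since each such edge is replaced by finitely many longer edges. Then do the same with column moves along edges from the hub to outer vertices. The total effect has the form \eqref{hubeq}, where $x,y$ have degree less than $d$ and the new off-diagonal blocks are divisible by $t^d$. By \eqref{blocks} the result is $B^{(d)}$, which equals $A^{(d)}$ for large $d$. By Lemma \ref{moves}, weights have changed only on the hub.
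\end{proof}

\begin{lem}\label{virtual}
Let $A$ be admissible, let $i\neq j$ be outer vertices, and let $k\geq5$. Let $I-A'$ be $E_{ij}(t^k)(I-A)$ or $(I-A)E_{ij}(t^k)$. Then $A'$ is admissible if and only if $t^k$ has positive coefficient in $F(A)_{ij}$. In that case the models of $A$ and $A'$ are joined, and weights at outer vertices change by the formulae of Lemma \ref{moves}.
\end{lem}

\begin{proof}
We treat rows; columns are symmetric. We have $F(A')_{ij}=F(A)_{ij}-t^k+t^kF(A)_{jj}$, and $F(A)$ has no constant term. So the condition is necessary. If it holds, then for large $d$ the model $A^{(d)}$ has an edge of length $k$ from $i$ to $j$. The matrix $E_{ij}(t^k)$ normalises the group of left factors in \eqref{hubeq}. Hence the row move along this edge gives a model of $A'$. Now apply Lemma \ref{models}.
\end{proof}

\subsection{Small perturbations}
Let $A$ be nonnegative. An outer vertex is \emph{linked} if it has both an edge to the hub and an edge from the hub. It is \emph{remote} if it has neither, but has a long edge to a linked vertex and a long edge from a linked vertex. We call $A$ \emph{well linked} if
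\begin{itemize}
\item the subdivided graph of $H$ is strongly connected and aperiodic, with spectral radius $\lambda>1$;
\item there are at least three outer vertices, and each is linked or remote.
\end{itemize}

Fix a well linked $A$. For $q=\sum q_dt^d\in\Z[t]$, put $\|q\|_\rho=\sum|q_d|\rho^d$ and $\|q\|=\|q\|_{1/\lambda}$. For a matrix we add the norms of the entries. These norms are submultiplicative. Call a series \emph{thick} if it is nonnegative and, for large $d$, its $d$th coefficient lies between two fixed positive multiples of $\lambda^d$. By the Perron--Frobenius theorem, every entry of $Q$ is thick.

\begin{lem}\label{thick}
Let $h$ be thick, and let $h_1,\ldots,h_l$ be series whose $d$th coefficients are $O(\lambda^d)$. Then $h+\sum q_jh_j$ is thick whenever the $q_j\in\Z[t]$ have small enough norm.
\end{lem}

\begin{proof}
Suppose all $\|q_j\|<\delta$. The $d$th coefficient of $\sum q_jh_j$ is bounded in absolute value by a constant times $\delta\lambda^d$. As the $q_j$ have integer coefficients, it is zero whenever $\lambda^{-d}\geq\delta$. So for small $\delta$, the perturbation occurs only in degrees where the lower bound for $h$ holds, and there it is less than half that bound.
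\end{proof}

\begin{lem}\label{open}
Suppose $C-A$ vanishes on the hub block and in the rows and columns of the remote vertices. If $\|C-A\|$ is small enough, then $C$ is admissible, and the linked vertices of $A$ are linked in every model of $C$.
\end{lem}

\begin{proof}
A small norm forces $C\equiv A$ modulo $t^5$. The entries of $cQ$, $Qb$ and $F(A)$ with a remote index are unchanged on passing to $C$. The other entries are thick, and remain so by Lemma \ref{thick}. By \eqref{blocks}, passing to a model changes $cQ$ and $Qb$ only by polynomials, so the relevant rows of $c$ and columns of $b$ cannot become zero.
\end{proof}

A sequence $(q_N)$ in $\Z[t]$ is \emph{negligible} if $\|q_N\|_\rho\to0$ for every $0<\rho<1$. In that case $q_N$ is eventually divisible by any given power of $t$. We use the same word for matrices. Let $\E$ be the group of sequences of matrices generated by the sequences $(E_{ij}(q_N))$, where $i\neq j$ are outer and $(q_N)$ is negligible. The next lemma is a standard commutator calculation.

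\begin{lem}\label{normal}
The group $\E$ is normalised by $E_{kl}(s)$ for all outer $k\neq l$ and all fixed $s\in\Z[t]$.
\end{lem}

\begin{proof}
If $(k,l)\neq(j,i)$, the commutator of $E_{kl}(s)$ and $E_{ij}(q_N)$ is trivial, or is elementary with entry $\pm sq_N$. Suppose $(k,l)=(j,i)$. Write $q_N=t^{d_N}q_N'$, where $d_N$ is half the order of $q_N$ at $0$, rounded down (take $d_N=N$ if $q_N=0$). Both factors are negligible, since $\|q_N'\|_\rho\leq\|q_N\|_{\sqrt\rho}$. For a third outer vertex $m$, we have $E_{ij}(q_N)=[E_{im}(t^{d_N}),E_{mj}(q'_N)]$, and the first case applies to each factor.
\end{proof}

\begin{lem}\label{stable}
Let $A$ be well linked. Let $A_N$ and $A_N'$ have hub block $H$ and be admissible for large $N$. Suppose that $A_N-A$ is negligible, and that
\[
I-A_N'=U_N(I-A_N)V_N,\qquad (U_N),(V_N)\in\E.
\]
Then for large $N$ the models of $A_N$ and $A_N'$ are joined, and the vector of weights at outer vertices is multiplied by $V_N(\frac12)^{-1}$.
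\end{lem}

\begin{proof}
For each remote vertex of $A$, perform a row move along a long edge to a linked vertex, and a column move along a long edge from a linked vertex. A move deletes only the edge it uses. So we obtain a nonnegative matrix $\tilde A$, with $I-\tilde A=T(I-A)T'$, in which every outer vertex is linked. Here $T$ and $T'$ are fixed products of elementary matrices with outer indices.

For large $N$, the matrices $A_N$ and $A'_N$ agree with $A$ modulo any given power of $t$. So when we apply the same multiplications to them, the coefficient condition of Lemma \ref{virtual} holds at each step. This joins their models to those of admissible matrices $\tilde A_N$ and $\tilde A_N'$, where
\[
I-\tilde A_N'=(TU_NT^{-1})(I-\tilde A_N)(T'^{-1}V_NT').
\]

By Lemma \ref{normal}, both multipliers are products of a fixed number of factors $E_{ij}(q_N)$ with $(q_N)$ negligible. Apply each factor one term $\pm t^k$ at a time. For large $N$ every exponent $k$ is at least $5$. Each partial sum of $q_N$ has norm at most $\|q_N\|$, so the intermediate matrices tend to $\tilde A$ in norm, uniformly as $N\to\infty$. They have hub block $H$, and $\tilde A$ has no remote vertices. By Lemma \ref{open} they are all admissible for large $N$, and Lemma \ref{virtual} joins their models. The product of all the right multipliers used is $T'(T'^{-1}V_NT')T'^{-1}=V_N$, which gives the statement about weights.
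\end{proof}

\section{Non-conjugacy}

\subsection{The involution}
In this subsection $A$ is the matrix of the example in Section \ref{sec:matrices}, and $M$ is either $\bar A$ or $\hat A$. Its hub consists of $\alpha$ and $\omega$, or of their lifts. In both cases the hub is strongly connected and has closed paths of lengths $3$ and $4$. The vertices $u,v,u',v'$ and their lifts are linked, and $p,p'$ and their lifts are remote. So $M$ is well linked.

Let $r_i$ be the $(\frac12,\frac12)$-Bernoulli measure of the set of one-sided sequences which can be read from the vertex $i$ of $\bar A$. For $\hat A$, put $r_{(i,a)}=r_i$. Under the identifications of Lemma \ref{spell}, a ray at $i$ or $(i,a)$ and time $m$ has $\mu$-measure $2^{-m}r_i$. So in both cases $r$ is a weight and $\mu_r=\mu$. Note that $r_u>0$.

The graph of $M$ has exactly two loops of length $1$. Call their vertices $p_1,p_2$, and name their neighbours so that $u_i\to p_i\to v_i$. For $\bar A$ these two triples are $(u,p,v)$ and $(u',p',v')$. For $\hat A$ they are the two lifts of $(u,p,v)$. Put
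\[
P=\{p_1,p_2\},\qquad K=\{u_1,v_1,u_2,v_2\},\qquad \beta=M_{KP},\qquad\gamma=M_{PK}.
\]
Then $M_{PP}=tI$, and $\beta,\gamma$ are $t^5$ times integer matrices. The rows and columns of $M$ indexed by $P$ vanish outside $K\cup P$. Those indexed by $K$ vanish outside $P\cup\hub$.

A \emph{twist} is a pair $(L,R)$ of $K\times K$ matrices over $\Z[z]$, each a product of matrices $E_{ij}(\pm z)$, such that
\[
L(1)\beta=\beta\epsilon,\qquad\gamma R(1)=\epsilon^{-1}\gamma\qquad\text{for some }\epsilon\in GL_2(\Z).
\]
Its \emph{sign} is $\det\epsilon$. Substitute $z=t^N$, and let $M[L,R]$ be obtained from $M$ by replacing the blocks $K\hub$, $\hub K$ and $KK$ by
\[
LM_{K\hub},\qquad M_{\hub K}R,\qquad I-LR+\frac{L\beta\gamma R-\beta\gamma}{1-t}.
\]
The numerator vanishes at $z=0$ and at $z=1$, and $z(1-z)/(1-t)=t^N+\cdots+t^{2N-1}$ is negligible. So $M[L,R]-M$ is a negligible sequence of polynomial matrices. By Lemma \ref{open}, $M[L,R]$ is admissible for large $N$.

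\begin{lem}\label{twist}
Let $(L,R)$ be a twist. Suppose that its sign is $1$, or that its sign is $-1$ and $M=\bar A$. For large $N$ and any model $B$ of $M[L,R]$, there is a conjugacy $\Sigma_M\to\Sigma_B$ with the following properties.
\begin{enumerate}
\item It is the identity on short points, except that it exchanges the two fixed points when the sign is $-1$.
\item It carries $\mu_r$ to $\mu_{r_N}$, where $r_N\to r$ at the outer vertices as $N\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with an observation. Let $C$ be a matrix with $C_{PP}=tI$, whose rows and columns indexed by $P$ vanish outside $K\cup P$. Put
\[
S(C)=I-C_{KK}-\frac{C_{KP}C_{PK}}{1-t}.
\]
In $I-C$, add $\xi$ times the rows $P$ to the rows $K$. This subtracts $(1-t)\xi$ from $C_{KP}$, preserves $S(C)$, and changes no blocks other than $KP$ and $KK$. The analogous column operation subtracts $(1-t)\eta$ from $C_{PK}$. We call these operations \emph{clearing}. The block $C_{KK}$ is determined by $S(C)$, $C_{KP}$ and $C_{PK}$, and by definition
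\[
S(M[L,R])=L\,S(M)\,R.
\]

{\flushleft\it Twists of equal sign.}
Let $(L_0,R_0)$ be a twist, with matrix $\epsilon_0$, of the same sign as $(L,R)$. Since $SL_2(\Z)$ is generated by elementary matrices, there is a product $\theta(z)$ of matrices $E_{ij}(\pm z)$ on $P$ with $\theta(1)=\epsilon\epsilon_0^{-1}$. Define $C$ by
\[
I-C=(LL_0^{-1}\oplus\theta)\,(I-M[L_0,R_0])\,(R_0^{-1}R\oplus\theta^{-1}).
\]
Then $C_{PP}=tI$ and $S(C)=LS(M)R$. The matrix $C$ agrees with $M[L,R]$ outside the blocks $KK$, $KP$ and $PK$. Moreover
\[
C_{KP}=LL_0^{-1}\beta\theta^{-1}\qquad\text{and}\qquad C_{PK}=\theta\gamma R_0^{-1}R
\]
are equal to $\beta$ and $\gamma$ both at $z=0$ and at $z=1$. So clearing with negligible $\xi$ and $\eta$ turns $C$ into $M[L,R]$. All the multipliers used lie in $\E$. By Lemma \ref{stable}, the models of $M[L_0,R_0]$ and $M[L,R]$ are joined, and the weights at outer vertices are multiplied by a matrix which tends to $I$.

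Taking $L_0=R_0=I$ proves the lemma for sign $1$. For sign $-1$, it now suffices to prove it for one twist.

{\flushleft\it A twist of sign $-1$.}
Let $M=\bar A$. Put $J_{ij}=E_{ij}(-z)E_{ji}(z)$ and
\[
L_0=J_{v_1u_2}\,J_{u_2u_1}\,J_{u_1v_1}.
\]
Let $R_0$ be the transpose of the same product with the letters $u$ and $v$ exchanged. At $z=1$, if rows $i$ and $j$ of a matrix are $(w,0)$, then the two factors of $J_{ij}$ change them to $(w,w)$ and then to $(0,w)$. So the six factors of $L_0(1)$ exchange the two nonzero rows of $\beta$, and every intermediate matrix is nonnegative. The same holds for $R_0(1)$ and the columns of $\gamma$. Hence $(L_0,R_0)$ is a twist whose matrix $\epsilon_0$ is the transposition $\Pi$ of $P$.

For this step, enlarge the hub to $\hub\cup P$, so that the set of outer vertices is $K$. Multiply $I-M$ by the twelve factors of $L_0$ and $R_0$, one at a time. We claim that for large $N$ each stage $I-C'=L'(I-M)R'$ gives an admissible $C'$. For the enlarged hub, every entry of $F(M)$ is thick, so every entry of $F(C')=I-L'(I-F(M))R'$ is thick by Lemma \ref{thick}. The same lemma applies to the columns of $cQ$, and the rows of $Qb$, indexed by $\hub$. Those indexed by $P$ form the matrices $L'\beta/(1-t)$ and $\gamma R'/(1-t)$. Their coefficients are eventually equal to the values of $L'\beta$ and $\gamma R'$ at $t=1$, which are nonnegative. This proves the claim. By Lemma \ref{virtual}, $M$ is joined to every model of the matrix $C$ given by $I-C=L_0(I-M)R_0$.

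We have $C_{KP}\equiv\beta\Pi$ and $C_{PK}\equiv\Pi\gamma$ modulo $t^5(1-t)$. So clearing turns $C$ into $\Pi M[L_0,R_0]\Pi$, and this clearing is a hub-equivalence for $\hub\cup P$.

Let $B_0=M[L_0,R_0]^{(d)}$ be a model for the original hub $\hub$. The truncations $x$ and $y$ which define it vanish in the rows and columns $P$. Hence $\Pi B_0\Pi$ is a model of $C$ for the enlarged hub, and so it is joined to $M$. Follow the resulting conjugacy by the graph isomorphism from $\Pi B_0\Pi$ to $B_0$ which exchanges $p_1$ and $p_2$. This gives (1). On $K$, the new weight is $R_0^{-1}r$ evaluated at $t=\frac12$, and this tends to $r$. The rows $P$ of $B_0$ are those of $M$, so any weight for either matrix takes at $p_i$ the value $2^{-4}$ times its value at $v_i$. This gives (2).
\end{proof}

We now make a single change to $A$ which has sign $-1$ in the base and sign $1$ in the total space.

\begin{proof}[Proof of Theorem \ref{main}]
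On the indices $u,v$, let
\[
\Theta(z)=\big(E_{uv}(z)E_{vu}(-z)E_{uv}(z)\big)^2,\qquad e=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\]
so that $\Theta(1)=-I$. Put $z=t^N$ and alter $A$ as follows. Multiply the block from $\{u,v\}$ to $\{\alpha,\omega\}$ on the left by $\Theta$, and the block from $\{\alpha,\omega\}$ to $\{u,v\}$ on the right by $\Theta^{-1}$. Replace the zero block on $\{u,v\}$ by
\[
t^{10}\,\frac{\Theta e\Theta^{-1}-e}{1-t}.
\]
Call the result $A_N$. It is a matrix over $\Z G[t]$, and
\[
\hat A_N=\hat A[\Theta\oplus\Theta,\ \Theta^{-1}\oplus\Theta^{-1}],\qquad
\bar A_N=\bar A[\Theta\oplus I,\ \Theta^{-1}\oplus I].
\]
The first twist has $\epsilon=-I$ and sign $1$. The second has $\epsilon=\operatorname{diag}(-1,1)$ and sign $-1$.

The formula defining $B=A_N^{(d)}$ makes sense over $\Z G[t]$, and gives $\hat B=\hat A_N^{(d)}$ and $\bar B=\bar A_N^{(d)}$. Take $N$ large, and then $d$ large. Then $\hat B$ and $\bar B$ are models. In particular $B$ is nonnegative, so $\Sigma_{\hat B}$ has a free deck involution $\tau_B$. Lemma \ref{twist} provides conjugacies
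\[
\Phi:X_2=\Sigma_{\hat A}\to\Sigma_{\hat B},\qquad\Psi:X_2=\Sigma_{\bar A}\to\Sigma_{\bar B}.
\]
Put $\tau=\Phi^{-1}\tau_B\Phi$ and $\Delta'=\Psi^{-1}\pi_B\Phi$. Then $\tau$ is a fixed-point-free involution in $\Aut(X_2)$, and $\Delta'$ induces a conjugacy $X_2/\langle\tau\rangle\to X_2$. It remains to check the three conditions of Lemma \ref{obstruction}.

Since $B\equiv A$ modulo $t^5$, labels included, $\tau_B$ and $\pi_B$ agree with $f$ and $\Delta$ on short points. On short points $\Phi$ is the identity, while $\Psi$ exchanges $0^\infty$ with $1^\infty$ and fixes the rest. This gives conditions (1) and (2).

By Lemma \ref{open}, the vertex $(u,1)$ is linked in $\hat B$, so there is a ray $Z_0$ at this vertex and time $0$. Its image $\pi_BZ_0$ is a ray at $u$ and time $0$. Put $Z=\Phi^{-1}Z_0$, so that $\Delta'Z=\Psi^{-1}\pi_BZ_0$. By Lemma \ref{twist}(2), both $\mu(Z)$ and $\mu(\Delta'Z)$ tend to $r_u>0$. So condition (3) holds for large $N$.
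\end{proof}

\subsection{Other groups}
Put $\Lambda=\Z G[t]$. Call square matrices $M,M'$ over $\Lambda$ \emph{simply equivalent} if $U(M\oplus I)V=M'\oplus I$ for some identity blocks and some invertible $U,V$ with $[UV]=0$ in $K_1(\Lambda)$. We use Parry's theorem (see \cite[Section 2]{BSu}): if two square matrices over $\Z_{\geq0}G$ define equivariantly conjugate extensions, then they are connected by a chain of replacements $YY'\mapsto Y'Y$, with $Y,Y'$ rectangular over $\Z_{\geq0}G$. Eliminating either diagonal block of
\begin{equation}\label{swap}
\begin{pmatrix}I&-Y\\-Y'&I\end{pmatrix}
\end{equation}
shows that $I-YY'$ and $I-Y'Y$ are simply equivalent, for all $Y,Y'$ over $\Lambda$. Subdividing an edge is undone by a similar elimination. Hence, if the deck actions on $\Sigma_{\hat B}$ and $\Sigma_{\hat B'}$ are conjugate, then $I-B$ and $I-B'$ are simply equivalent.

\begin{proof}[Proof of Theorem \ref{many}]
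Choose $W(z)\in GL_m(\Z G[z])$ with $W(0)=I$ and $[W]\neq0$. The matrix $\hat W$ over $\Z[z]$ has determinant $1$. Since $K_1(\Z[z])=\{\pm1\}$ \cite{BHS}, we have $G\neq1$, and we may enlarge $m\geq3$ so that $\hat W$ is a product of elementary matrices.

{\flushleft\it Constructing the actions.}
Let $\nu=\frac n{|G|}\sum_{g\in G}g$ be the sum of the labels of the letters. Fix a letter $0$ with label $1$, and put $w=t(\nu-1)$. Define $A$ on the vertices $h,1,\ldots,m$ by
\[
A_{hh}=(1+t+\cdots+t^8)w,\qquad A_{hi}=t^{4+i},\qquad A_{ih}=t^4w,\qquad A_{mm}=t,
\]
with all other entries zero. Here $t^j$ reads $0^j$, and $w$ reads any one letter other than $0$. The first returns to $h$ read each word $0^jb$, with $j\geq0$ and $b\neq0$, exactly once. Infinite runs of zeros use the loop at $m$. So $A$ spells $X_n$. With the lifts of $h$ as hub, $\hat A$ is well linked and has no remote vertices.

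Put $I-A_N=(1\oplus W(t^N))(I-A)$. Write each elementary factor $E_{ij}(q)$ of $\hat W$ as $E_{ij}(q(0))E_{ij}(q-q(0))$. As $\hat W(0)=I$, Lemma \ref{normal} shows that $(\hat W(t^N))\in\E$. By Lemmas \ref{open} and \ref{stable}, for large $N$ and then large $d$, the matrix $B_N=A_N^{(d)}$ is nonnegative and $\Sigma_{\hat B_N}$ is conjugate to $X_n$. The deck action therefore gives a free action of $G$ on $X_n$ for every large $N$.

{\flushleft\it Distinguishing the actions.}
Let $M=(I-A)\oplus I$, with an identity block of any size. The classes $[UV]$, for invertible $U,V$ with $UMV=M$, form a subgroup $\Gamma$ of $K_1(\Lambda)$. We claim that $\Gamma$ is finitely generated.

Such a matrix $U$ induces an automorphism of the cokernel of $M$. If this automorphism is the identity, then $U=I+MY$ for some $Y$. The matrix $M$ is injective, since $M\equiv I$ modulo $t$, so $V^{-1}=I+YM$. Then $[UV]=0$ by \eqref{swap}. Thus $\Gamma$ is a quotient of a subgroup of the automorphism group of the cokernel. By Lemma \ref{spell}, $M$ is simply equivalent to $1-t\nu$, so its cokernel is $\Lambda/(1-t\nu)\cong\Z[1/n]$. The automorphism group $\Z[1/n]^\times$ is finitely generated and abelian, which proves the claim.

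Each $I-B_N$ is simply equivalent to $I-A_N$. So if the actions for $N$ and $N'$ are conjugate, then $[W(t^N)]-[W(t^{N'})]\in\Gamma$. Suppose that only finitely many conjugacy classes occur. Then the classes $[W(t^N)]$ all lie in a finitely generated subgroup $\Gamma'$ of $NK_1(\Z G)$.

We finish as in \cite{Fa}. The transfer along $t\mapsto t^N$ sends $[W(t^N)]$ to $N[W(t)]$. Every element of $NK_1(\Z G)$ has the form $[I-tY]$ with $Y$ a nilpotent matrix over $\Z G$, and the transfer sends it to $[I-tY^N]$. So the transfer kills $\Gamma'$ for all large $N$. Hence $N[W]=(N+1)[W]=0$ for large $N$, contradicting $[W]\neq0$.
\end{proof}

\section{Examples and Remarks}

We close by describing what the theorems give for small alphabets.\medskip

\noindent$n=2$: The map $\Delta'$ is a cellular automaton under which every point has exactly two preimages, just as for $\Delta$. An equation $\Delta'=\phi_1\Delta\phi_2$, with $\phi_1,\phi_2\in\Aut(X_2)$, would give $\tau=\phi_2^{-1}f\phi_2$. So we have the following.

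\begin{cor}
There is an everywhere two-to-one cellular automaton on $X_2$ which cannot be obtained from $x\mapsto(x_{i-1}+x_i)_i$ by composing with reversible cellular automata on both sides.
\end{cor}

By Epperlein's theorem, $\tau$ is conjugate to $f$ by an automorphism of $\sigma^m$ for all large $m$. Theorem \ref{main} shows that passing to a power cannot be avoided there, even in the smallest case. We have not tried to minimise $N$, and we do not know whether $X_2$ has more than two classes of fixed-point-free involutions.\medskip

\noindent$n=3$: The only non-trivial semiregular group is $C_3$, and $NK_1(\Z C_3)=0$ \cite{Ha}. Our results do not decide whether every free action of $C_3$ on $X_3$ is conjugate to a standard one.\medskip

\noindent$n=4$: Both $C_4$ and $C_2\times C_2$ have non-zero $NK_1$ \cite{We}. By Theorem \ref{many}, each has infinitely many non-conjugate free actions on $X_4$, and on every $X_n$ with $4\mid n$. In contrast, every free action of $C_4$ on the one-sided $4$-shift is conjugate to a standard one \cite{BO}.

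\begin{thebibliography}{99}

\bibitem{BHS} H.~Bass, A.~Heller and R.~G.~Swan, \emph{The Whitehead group of a polynomial extension}, Publ. Math. IH\'ES 22 (1964).

\bibitem{BDJ} C.~Bleak, C.~Donoven and J.~Jonu\v{s}as, \emph{Some isomorphism results for Thompson like groups $V_n(G)$}, arXiv:1410.8726.

\bibitem{BO} C.~Bleak and F.~Olukoya, \emph{Conjugacy for certain automorphisms of the one-sided shift via transducers}, preprint (2023).

\bibitem{BC} M.~Boyle and S.~Chuysurichay, \emph{The mapping class group of a shift of finite type}, arXiv:1704.03916.

\bibitem{BFK} M.~Boyle, J.~Franks and B.~Kitchens, \emph{Automorphisms of one-sided subshifts of finite type}, Ergodic Theory Dynam. Systems 10 (1990).

\bibitem{BK} M.~Boyle and W.~Krieger, \emph{Periodic points and automorphisms of the shift}, Trans. Amer. Math. Soc. 302 (1987).

\bibitem{BLR} M.~Boyle, D.~Lind and D.~Rudolph, \emph{The automorphism group of a shift of finite type}, Trans. Amer. Math. Soc. 306 (1988).

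\bibitem{BSc} M.~Boyle and S.~Schmieding, \emph{Finite group extensions of shifts of finite type: $K$-theory, Parry and Liv\v{s}ic}, Ergodic Theory Dynam. Systems 37 (2017).

\bibitem{BSu} M.~Boyle and M.~C.~Sullivan, \emph{Equivariant flow equivalence for shifts of finite type, by matrix equivalence over group rings}, Proc. London Math. Soc. 91 (2005).

\bibitem{BW} M.~Boyle and J.~B.~Wagoner, \emph{Positive algebraic $K$-theory and shifts of finite type}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004.

\bibitem{Ep} J.~Epperlein, \emph{Eventual conjugacy of free inert $G$-SFTs}, preprint (2023).

\bibitem{Fa} F.~T.~Farrell, \emph{The nonfiniteness of Nil}, Proc. Amer. Math. Soc. 65 (1977).

\bibitem{Fi} U.-R.~Fiebig, \emph{Periodic points and finite group actions on shifts of finite type}, Ergodic Theory Dynam. Systems 13 (1993).

\bibitem{Ha} D.~R.~Harmon, \emph{$NK_1$ of finite groups}, Proc. Amer. Math. Soc. 100 (1987).

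\bibitem{KOR} K.~H.~Kim, N.~S.~Ormes and F.~W.~Roush, \emph{The spectra of nonnegative integer matrices via formal power series}, J. Amer. Math. Soc. 13 (2000).

\bibitem{KR} K.~H.~Kim and F.~W.~Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. 149 (1999).

\bibitem{KRW} K.~H.~Kim, F.~W.~Roush and J.~B.~Wagoner, \emph{Automorphisms of the dimension group and gyration numbers}, J. Amer. Math. Soc. 5 (1992).

\bibitem{KRW2} K.~H.~Kim, F.~W.~Roush and J.~B.~Wagoner, \emph{Characterization of inert actions on periodic points, I}, Forum Math. 12 (2000).

\bibitem{We} C.~Weibel, \emph{$NK_0$ and $NK_1$ of the groups $C_4$ and $D_4$}, Comment. Math. Helv. 84 (2009).

\end{thebibliography}
\end{document}
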